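\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kf}{\mathsf{K}}
\newcommand{\Levi}{\mathscr{L}}
\DeclareMathOperator{\wsq}{\mathsf{wsq}}
\DeclareMathOperator{\sq}{\mathsf{sq}}
\DeclareMathOperator{\Real}{Re}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

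\begin{document}

\title[\textsf{wHHR} manifolds without holomorphic functions]{Weakly holomorphic homogeneous regular manifolds without holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension at least two we construct weakly holomorphic homogeneous regular manifolds on which all holomorphic functions are constant. This gives a negative answer to Zimmer's question of whether such manifolds are Stein. The examples can be chosen so that the weak squeezing function is everywhere arbitrarily close to one, and so that there is a complete K\"ahler metric with nearly quarter pinched negative sectional curvature.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{squeezing function} $\sq_M(\zeta)$ of a complex $m$-manifold $M$ is the supremum of the numbers $s$ for which some holomorphic embedding $F : M \to \Bb^m$ satisfies $F(\zeta)=0$ and $s\Bb^m \subset F(M)$, see~\cite{DGZ2012}. When it has a positive lower bound, $M$ is called \emph{holomorphic homogeneous regular} (\textsf{HHR})~\cite{LSY2004,Y2009}. Zimmer~\cite{Z2025} found a plurisubharmonic version of this condition, which is also satisfied by simply connected complete K\"ahler manifolds of pinched negative curvature.

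\begin{definition}\cite{Z2025}
A complex $m$-manifold $M$ is \emph{weakly holomorphic homogeneous regular} (\textsf{wHHR}) if the following holds for some $s>0$. Each $\zeta \in M$ admits a holomorphic embedding $\Phi : \Bb^m \to M$ with $\Phi(0)=\zeta$ and a $\Cc^2$ plurisubharmonic function $\phi : M \to [0,1]$ whose Levi form satisfies
\begin{equation}\label{eqn:levi}
\Levi(\phi \circ \Phi) \geq s^2 g_{\rm Euc} \quad \text{on } \Bb^m.
\end{equation}
The \emph{weak squeezing function} $\wsq_M(\zeta) \in [0,1]$ is the supremum of the $s$ for which~\eqref{eqn:levi} can be achieved at $\zeta$ with, in addition, $\phi(\zeta)=0$ and $\log \phi$ plurisubharmonic.
\end{definition}

Zimmer proved that $M$ is \textsf{wHHR} exactly when $\inf \wsq_M > 0$, and that the Kobayashi distance is then complete. If $M$ is also Stein, he showed that the Bergman and Kobayashi metrics are biLipschitz. A \textsf{wHHR} manifold is known to be Stein in each of the following cases:
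\begin{enumerate}
\item it is a domain in $\Cb^m$~\cite[Corollary 1.6]{Z2025}, which covers the \textsf{HHR} manifolds,
\item it is simply connected and has a complete K\"ahler metric of negative sectional curvature (Wu's theorem, see~\cite{GW1979}),
\item it has dimension one, and so is an open Riemann surface,
\item its weak squeezing function takes the value one, in which case it is the ball~\cite[Proposition 1.12]{Z2025}.
\end{enumerate}
The first of the questions listed in~\cite{Z2025} is whether this is always so.

\begin{question}[{\cite[Question 1.14]{Z2025}}]\label{q:stein}
Must a \textsf{wHHR} manifold be Stein?
\end{question}

In this paper we show that the \textsf{wHHR} condition does not produce even one non-constant holomorphic function, however close its constant is to that of the ball.

\begin{theorem}[see Theorems~\ref{thm:wsq} and~\ref{thm:liouville} below]\label{thm:main}
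For every $m \geq 2$ and $\epsilon \in (0,1)$ there exists a connected complex $m$-manifold $M$ such that:
\begin{enumerate}
\item $\wsq_M \geq 1-\epsilon$ everywhere on $M$.
\item Every holomorphic function on $M$, bounded or not, is constant.
\end{enumerate}
\end{theorem}

\begin{corollary}
Question~\ref{q:stein} has a negative answer in every dimension $m \geq 2$.
\end{corollary}

By cases (3) and (4) above, Theorem~\ref{thm:main} is false for $m=1$ and false for $\epsilon=0$.

\subsection{A negatively curved version}
The examples also resemble the ball from the point of view of K\"ahler geometry.

\begin{theorem}[see Theorems~\ref{thm:wsq} and~\ref{thm:curvature} below]\label{thm:curvature intro}
The manifold in Theorem~\ref{thm:main} can be chosen to have both
\begin{enumerate}
\item a bounded smooth strictly plurisubharmonic function, and
\item a complete K\"ahler metric with sectional curvatures in $[-4-\epsilon,-1+\epsilon]$.
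\end{enumerate}
\end{theorem}

The first property rules out compact subvarieties of positive dimension. For comparison, a convex cocompact quotient of the ball without such subvarieties is Stein~\cite[Proposition 11]{DK2020}.

\subsection{Earlier examples}
Pseudoconvex manifolds with only constant holomorphic functions go back to Grauert~\cite{G1963}. It was recently shown that certain disk bundles over compact Riemann surfaces have this property and are Bergman complete~\cite{KQ2026}. Forstneri\v{c}~\cite{F2015} found a surface with a strictly plurisubharmonic function and only constant holomorphic functions. His example is a small neighborhood of a real surface in $\Cb\mathbb{P}^2$ and is not pseudoconvex. The negatively curved examples in~\cite{O2026a,O2026b} concern bounded holomorphic functions. They are simply connected and hence Stein.

\subsection{The construction}
The ball contains a family of thin annuli, on each of which $z_1z_2, z_3,\dots,z_m$ are constant. We pick a sequence of them which accumulates on a real hypersurface. For each annulus in the sequence, we remove a very small neighborhood of one of its two boundary circles and glue in a ball bundle over a hyperbolic surface of very large genus. The annulus then becomes a closed surface with one hole.

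The surfaces are chosen to have a uniform spectral gap, which is used twice. It forces every holomorphic function to be constant on the limiting annuli. It also lets us extend plurisubharmonic functions across the new pieces with a small error, by sending the flux created by a cutoff to the hole.

Several ingredients are borrowed. The ball bundles are the quotients of the ball by complex Fuchsian groups (see~\cite{BS1976,DK2020}), and the gluing is modeled on Klein's combination theorem. Small logarithmic weights along a sequence of fibers are a familiar device in counterexamples, see for instance~\cite{S1975,F1978}. Proposition~\ref{prop:sq} is the tangent ball argument of~\cite{DGZ2016,KZ2016}.

\subsection{Some questions}
Our method leaves the following open.

\begin{question}
Is a \textsf{wHHR} manifold Stein if it is simply connected, or if its automorphism group acts cocompactly?
\end{question}

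\begin{question}
Can the manifold in Theorem~\ref{thm:main} be a quotient of the ball?
\end{question}

\section{Preliminaries}

\subsection{Notations}
The dimension $m \geq 2$ is fixed throughout.

\medskip

\noindent\emph{The ball:} We write $\Bb=\Bb^m$. For $a \in \Bb$, let $\varphi_a$ be the standard involution of $\Bb$ which exchanges $0$ and $a$, see~\cite[Section 2.2]{R1980}. Its components are ratios of affine functions. The plurisubharmonic function $\psi_a := \norm{\varphi_a}^2-1$ satisfies
\begin{equation}\label{eqn:psi}
\psi_a(z) = -P_a(z)\left(1-\norm{z}^2\right), \quad \text{where} \quad P_a(z) := \frac{1-\norm{a}^2}{\abs{1-\ip{z,a}}^2}.
\end{equation}

\noindent\emph{The disk:} The unit disk $\Db$, with coordinate $u$, carries the metric of curvature $-1$. We let $r=r(u)$ be the distance to $0$ and $\theta=\arg u$. Then $1-\abs{u}^2=\cosh^{-2}(r/2)$, and the area form and Laplacian are
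$$
dA = \sinh r \, dr\, d\theta, \qquad \Delta = \partial_r^2 + \coth r \, \partial_r + \sinh^{-2} r \, \partial_\theta^2.
$$
We also set $\ell(u) := -\log \abs{u}^2$.

\subsection{Two cutoffs}
Fix a smooth $\chi : \Rb \to [0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $R \geq 2$ let $\chi_R := \chi(r-R)$ and $S_R := \{ R-1 \leq r \leq R+1\}$. Given a positive $\Cc^2$ function $b$ on the circle, let
$$
Q_{R,b} := \chi_R \cdot b(\theta)\left(1-\abs{u}^2\right).
$$
Define $k_R := \Delta(\chi_R \ell)$ and $f_{R,b} := \abs{\Delta Q_{R,b}}$ on $S_R$, and extend both by zero.

\begin{lemma}\label{lem:cutoff}
There exists an absolute constant $C_0 \geq 1$ such that:
\begin{enumerate}
\item $\int k_R \, dA = 4\pi$ and $\norm{k_R}_{L^\infty} + \norm{k_R}_{L^2} \leq C_0 e^{-R/2}$.
\item $f_{R,b} \leq C_0 e^{-R}\norm{b}_{\Cc^2}$ and $\int f_{R,b} \, dA \leq C_0\big( \int_0^{2\pi} b \, d\theta + e^{-2R}\norm{b}_{\Cc^2} \big)$.
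\end{enumerate}
\end{lemma}

\begin{proof}
The function $\chi_R\ell$ has compact support, and its distributional Laplacian is $k_R$ minus a point mass of weight $4\pi$ at the origin. So $\int k_R\, dA=4\pi$. On $S_R$ the functions $\ell$ and $1-\abs{u}^2$ are ${\rm O}(e^{-R})$, as are their first two $r$-derivatives. Hence $\abs{k_R} \leq Ce^{-R}$ and $f_{R,b} \leq C(e^{-R}b + e^{-3R}\abs{b''})$. Since $\sinh r \leq e^{R+1}$ on $S_R$, the estimates follow.
\end{proof}

\subsection{Surfaces with a spectral gap}
We call $X=\Db/\Gamma$ an \emph{expander} if $\Gamma \subset \mathsf{SU}(1,1)$ is a discrete group acting freely and cocompactly on $\Db$, and the first positive eigenvalue of $-\Delta$ on $X$ is at least $3/16$.

\begin{theorem}[\cite{S1965,JL1970,BS1994}]\label{thm:expanders}
There are expanders with arbitrarily large injectivity radius.
\end{theorem}

One takes principal congruence subgroups of large prime level in the norm one units of an order in an indefinite quaternion division algebra over $\mathbb{Q}$. The eigenvalue bound is Selberg's theorem~\cite{S1965} combined with the Jacquet--Langlands correspondence~\cite{JL1970}. The growth of the injectivity radius is proved in~\cite{BS1994}.

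On an expander we write $o$ for the image of $0$ and $r$ for the distance to $o$. Disks about $o$ whose radius is at most the injectivity radius are identified with disks in $\Db$.

\begin{lemma}\label{lem:solve}
For every $N,\tau>0$ there exist $\eta=\eta(N,\tau)>0$ and $R_*=R_*(N,\tau) \geq 2$ such that: If $X$ is an expander with injectivity radius $\iota>R_*+1$ and $f : X \to [0,\eta]$ is measurable with $\int f \, dA \leq 4\pi N$, then there is a continuous function $g$ on $X \setminus \{o\}$ where
\begin{enumerate}
\item $\Delta g \geq f$ in the sense of distributions,
\item $\abs{g-N\ell} \leq \tau$ on $\{0<r<\iota\}$ and $\abs{g} \leq \tau$ on $\{r \geq R_*\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cutoff}, the mean value $c$ of $f_0 := f-Nk_{R_*}$ is at most zero. Let $g_0$ be the solution of $\Delta g_0 = f_0-c$ with mean zero. Then $\norm{g_0}_{L^2} \leq \frac{16}{3}\norm{f_0}_{L^2}$ and $\norm{\Delta g_0}_{L^\infty} \leq 2\norm{f_0}_{L^\infty}$. By the interior elliptic estimate on embedded disks of radius one, $g_0$ is continuous and
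$$
\norm{g_0}_{L^\infty} \leq C\left( \norm{f_0}_{L^2}+\norm{f_0}_{L^\infty}\right) \leq C\left( \sqrt{4\pi N \eta}+\eta+NC_0e^{-R_*/2}\right)
$$
for an absolute constant $C$. Choose $\eta$ and $R_*$ so that this is at most $\tau/2$, and so that $N\ell \leq \tau/2$ when $r \geq R_*$. Then $g := N\chi_{R_*}\ell+g_0$ satisfies (2), and $\Delta g = f-c \geq f$ away from $o$.
\end{proof}

\subsection{Ball bundles}\label{sec:bundles}
Write points of $\Bb$ as $(u,y) \in \Cb \times \Cb^{m-1}$. The group $\mathsf{SU}(1,1)$ acts on $\Bb$ by the automorphisms
\begin{equation}\label{eqn:action}
(u,y) \mapsto \left( \frac{\bar d u+\bar c}{cu+d}, \frac{y}{cu+d}\right), \qquad \abs{d}^2-\abs{c}^2=1.
\end{equation}
If $X=\Db/\Gamma$ is an expander, then $(u,y) \mapsto u$ induces a holomorphic map $\pi : \Bb/\Gamma \to X$, and $\{y=0\}$ descends to a copy of $X$ which we call the zero section. Suppose $x \in X$ and $R$ is at most the injectivity radius. Moving a lift of $x$ to the origin by~\eqref{eqn:action} identifies the preimage under $\pi$ of the disk of radius $R$ about $x$ with $\{(u,y) \in \Bb : r(u)<R\}$.

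\section{Lower bounds on the squeezing functions}

In this section we prove one lower bound for each of the two squeezing functions. The first shows that uniform estimates on continuous functions are enough to bound $\wsq_M$.

\begin{proposition}\label{prop:criterion}
Let $0<\tau \leq 1/200$ and let $M$ be a complex $m$-manifold. Suppose that for every $\zeta \in M$ there are a holomorphic embedding $\Phi : \Bb \to M$ with $\Phi(0)=\zeta$ and a continuous plurisubharmonic function $U : M \to (-\infty,\tau]$ with
$$
\abs{ U(\Phi(w)) - (\norm{w}^2-1)} \leq \tau \quad \text{for all } w \in \Bb.
$$
Then $\wsq_M \geq e^{-14\tau}$, and $M$ has a bounded smooth strictly plurisubharmonic function.
\end{proposition}

\begin{proof}
Fix $\zeta$, $\Phi$, and $U$. Let $U'$ be any continuous plurisubharmonic function with $\abs{U'-U} \leq \tau$. We use $w$ as a coordinate on $\Phi(\Bb)$ and put $t := \log\norm{w}^2$. When $-20\tau \leq t<0$ we have $\abs{e^t-1-t} \leq 200\tau^2 \leq \tau$, so $\abs{U'-t} \leq 3\tau$ and
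$$
t+2\tau \leq 2U'-(t-8\tau) \leq t+14\tau.
$$
The middle term is therefore at least $\tau$ when $-\tau \leq t<0$, and at most $-\tau$ when $-20\tau \leq t \leq -15\tau$.

Let $\widetilde{\max}$ be a regularized maximum. That is, it is smooth, convex, and non-decreasing in each variable, it is at most $\max+\tau$, and it equals $\max$ when its arguments differ by at least $\tau$. Then
$$
\Psi := \begin{cases}
t-8\tau & \text{on } \{t<-15\tau\}, \\
\widetilde{\max}(2U',\,t-8\tau) & \text{on } \{-20\tau<t<0\}, \\
2U' & \text{on } M \setminus \{t \leq -\tau\}
\end{cases}
$$
is a well defined plurisubharmonic function with $\Psi \leq 5\tau$. So $\phi := e^{\Psi-5\tau}$ is continuous, takes values in $[0,1]$, and equals $e^{-13\tau}\norm{w}^2$ on $\{t<-15\tau\}$. If $U'$ is smooth, so is $\phi$.

First take $U'=U$. Choose countably many points whose sets $\{t<-15\tau\}$ cover $M$, and let $\phi_1,\phi_2,\dots$ be the corresponding functions. Then $\Theta := \sum 2^{-n}\phi_n$ is a continuous strictly plurisubharmonic function with values in $[0,1]$. By Richberg's theorem~\cite{R1968}, a continuous strictly plurisubharmonic function on a complex manifold is a uniform limit of smooth strictly plurisubharmonic functions. Applying this to $\Theta$ proves the second assertion.

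Applying it to $U+\frac{\tau}{2}\Theta$ shows that, for every $\zeta$, we can take $U'$ smooth. Then $\phi$ is smooth, $\log\phi$ is plurisubharmonic, and $\phi(\Phi(e^{-15\tau/2}w)) = e^{-28\tau}\norm{w}^2$ on $\Bb$. Hence $\wsq_M(\zeta) \geq e^{-14\tau}$.
\end{proof}

\begin{proposition}\label{prop:sq}
Let $s \in (0,1)$. If $\varsigma : \Cb^m \to [0,\infty)$ is $\Cc^2$ and its $\Cc^2$ norm on $2\Bb$ is sufficiently small, then $\Omega := \{ \norm{z}^2+\varsigma(z)<1\}$ is a strongly convex domain with $\Cc^2$ boundary and $\sq_\Omega>s$ everywhere.
\end{proposition}

\begin{proof}
Only the last assertion needs proof. Fix $\zeta \in \Omega$ and a nearest point $p \in \partial\Omega$. By Taylor's theorem, $\Omega$ lies between two balls tangent to $\partial\Omega$ at $p$ whose radii tend to $1$, uniformly in $p$, as the norm of $\varsigma$ tends to $0$. After a complex affine similarity, the outer ball is $\Bb$, $p=e_1$, and $\zeta=ae_1$ with $0 \leq a<1$. The inner ball has radius $\lambda$ close to $1$ and is given by
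$$
1-\norm{z}^2 > 2(1-\lambda)\Real(1-z_1).
$$
If $z=\varphi_\zeta(w)$, then $z_1=\frac{a-w_1}{1-aw_1}$, and Equation~\eqref{eqn:psi} gives
$$
\frac{\abs{1-z_1}}{1-\norm{z}^2} = \frac{\abs{1+w_1}\abs{1-aw_1}}{(1+a)(1-\norm{w}^2)} \leq \frac{2}{1-\norm{w}^2}.
$$
So $\varphi_\zeta(\Omega)$ contains $\{\norm{w}^2<1-4(1-\lambda)\}$.
\end{proof}

\section{A perturbation of the ball}\label{sec:domain}

In this section we construct the domain on which the surgery is performed. For the rest of the paper fix $\delta \in (0,10^{-3}]$ and set
$$
s := \sqrt{1-\delta}, \qquad \delta_j := 20^{-j}\delta \ \ (j \geq 1), \qquad N := 2mC_0.
$$

\subsection{A family of annuli}
Define $v=(v_1,v') : \Cb^m \to \Cb \times \Cb^{m-2}$ by
$$
v(z) := (z_1z_2,z_3,\dots,z_m).
$$
Then $(z_1,v)$ is a coordinate system on $\{z_1 \neq 0\}$. We also use $v$ for the variable in $\Cb^{m-1}$, and regard functions of $v$ as functions of $z$.

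Let $W := \{ 0<2\abs{v_1}<1-\norm{v'}^2\} \subset \Cb^{m-1}$. For $v \in W$ the equation $x+\abs{v_1}^2/x = 1-\norm{v'}^2$ has two roots $0<\alpha(v)<\beta(v)$, which depend smoothly on $v$. With $x=\abs{z_1}^2$ we have
\begin{equation}\label{eqn:factor}
1-\norm{z}^2 = (x-\alpha)\left( \frac{\beta}{x}-1\right).
\end{equation}
So the fiber of $\Bb$ over $p \in W$ is the annulus
$$
A_p := \{ z : v(z)=p, \ \alpha(p)<\abs{z_1}^2<\beta(p)\}.
$$
Near the circle $\{v=p, \abs{z_1}^2=\beta(p)\}$, the function $\log\abs{z_1}^2-\log\beta(v)$ is a defining function for $\Bb$. Along this circle $dv$ maps the complex tangent spaces of the sphere isomorphically onto $\Cb^{m-1}$. Since the sphere is strongly pseudoconvex, $-\log\beta$ is strictly plurisubharmonic on $W$.

Next we find a small plurisubharmonic function with a large flux through some of these annuli.

\begin{lemma}\label{lem:h}
There exist a continuous plurisubharmonic function $h : \Bb \to [0,\delta]$, an open Euclidean ball $V$ with $\overline{V} \subset W$, and a smooth function $\kappa$ on $W$ such that
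$$
h = -N\log\abs{z_1}^2+\kappa(v) \quad \text{on } \Bb \cap v^{-1}(V).
$$
\end{lemma}

\begin{proof}
For $N'>0$ let
$$
h := \max\left\{ 0, \ \frac{\delta}{2}+N\log\left(2\abs{z_2}^2\right)+N'\log\abs{2z_1z_2}^2 \right\}.
$$
On $\overline{\Bb}$ we have $\abs{2z_1z_2} \leq 1$, with equality only on the torus where $\abs{z_1}^2=\abs{z_2}^2=1/2$. Near this torus $N\log(2\abs{z_2}^2) \leq \delta/2$. So $h \leq \delta$ on $\overline{\Bb}$ if $N'$ is large. The torus contains $\overline{\Bb} \cap v^{-1}(1/2,0)$, and $h=\delta/2$ on it. Hence $h>0$ on $\Bb \cap v^{-1}(V)$ for any ball $V$ with $\overline{V} \subset W$ which is close enough to the point $(1/2,0) \in \partial W$. Substituting $z_2=v_1/z_1$ gives the formula.
\end{proof}

\subsection{A sequence of tubes}
Fix distinct points $p_1,p_2,\dots \in V$ whose set of accumulation points is exactly $\partial V$. Since $-\log\beta$ is strictly plurisubharmonic, we can write
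\begin{equation}\label{eqn:taylor}
-\log\beta(v) = 2\Real q_j(v)+\norm{B_j(v-p_j)}^2+{\rm O}(\norm{v-p_j}^3),
\end{equation}
where $q_j$ is a holomorphic polynomial, $q_j(p_j) \in \Rb$, and $B_j$ is an invertible matrix. Let
$$
u_j := z_1e^{q_j(v)} \quad \text{and} \quad \Sigma_j := \{ v=p_j, \ \abs{u_j}=1\}.
$$
Then $\Sigma_j$ is the boundary circle of $A_{p_j}$ on which $\abs{z_1}^2=\beta(p_j)$.

\begin{lemma}\label{lem:tubes}
There exist open balls $V_j$ centered at $p_j$, whose closures are disjoint and contained in $V$, and continuous plurisubharmonic functions $\Lambda_j : \Bb^{m-1} \to [-\delta_j,0]$ such that:
\begin{enumerate}
\item $\beta e^{2\Real q_j} \leq \exp\big(-\frac{1}{2}\norm{B_j(v-p_j)}^2\big)$ on $V_j$.
\item $\Lambda_j=-\delta_j$ near $p_j$ and $\Lambda_j \geq -\delta_j/8$ on $\partial V_j$.
\item The function $\mu_j := \kappa+2N\Real q_j+\sum_{i \neq j}\Lambda_i$ satisfies $\abs{\mu_j-\mu_j(p_j)} \leq \delta_j/8$ on $V_j$.
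\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\Lambda_1,\dots,\Lambda_{j-1}$ have been chosen. Take the radius of $V_j$ less than a third of the distance from $p_j$ to $\partial V \cup \{p_i : i \neq j\}$. Shrink it so that (1) holds and $\kappa+2N\Real q_j+\sum_{i<j}\Lambda_i$ varies by at most $\delta_j/16$ on $V_j$. Then let
$$
\Lambda_j(v) := \max\left\{ \epsilon_j\log\frac{\norm{v-p_j}}{2}, \ -\delta_j\right\},
$$
with $\epsilon_j>0$ small enough for (2). Since $\sum_{i>j}\delta_i<\delta_j/16$, we also have (3).
\end{proof}

Note that $v(\Bb) \subset \Bb^{m-1}$, so each $\Lambda_j$ is a function on $\Bb$.

\subsection{The domain}
We now perturb the sphere so that, near $\Sigma_j$, the annulus $A_{p_j}$ sits in the new domain exactly as a linear disk sits in the ball.

\begin{proposition}\label{prop:domain}
There exist a strongly convex domain $\Omega \subset \Bb$ with $\Cc^2$ boundary and complex affine coordinates $y_j=y_j(v)$ on $\Cb^{m-1}$ centered at $p_j$ such that:
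\begin{enumerate}
\item $\sq_\Omega>s$ everywhere.
\item $A_p \subset \Omega$ for all $p \in \partial V \cup \{p_1,p_2,\dots\}$.
\item Near $\Sigma_j$, the domain $\Omega$ is given by $\abs{u_j}^2+\norm{y_j}^2<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $j$. For small $\tau>0$ and $v$ near $p_j$ define
$$
y_j := \sqrt{1+\tau}\,B_j(v-p_j), \quad \tilde\beta := e^{-2\Real q_j}(1-\norm{y_j}^2), \quad \tilde\sigma := (\tilde\beta-\alpha)\left(\frac{\beta}{\tilde\beta}-1\right).
$$
By Equation~\eqref{eqn:taylor}, $\log(\beta/\tilde\beta) = \tau\norm{B_j(v-p_j)}^2+{\rm O}(\norm{v-p_j}^3)$. So $\tilde\sigma \geq 0$ near $p_j$, both $\tilde\sigma$ and its gradient vanish at $p_j$, and its Hessian there is ${\rm O}(\tau)$. Choose first $\tau$ and then $\rho$ small. The function
$$
\sigma_j := \chi\left( \frac{2\norm{v-p_j}}{\rho}-1\right)\tilde\sigma
$$
is then smooth, non-negative, supported in $V_j$, and as small as we like in $\Cc^2$.

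Hence we can arrange that $\sigma := \sum_j\sigma_j$ converges in $\Cc^2$ and that Proposition~\ref{prop:sq} applies to
$$
\Omega := \{ z : \norm{z}^2+\sigma(v(z))<1\}.
$$
This gives (1). Part (2) holds since $\sigma$ vanishes at the points listed. Near $\Sigma_j$, the right hand side of Equation~\eqref{eqn:factor} is strictly decreasing in $x$ and equals $\sigma=\tilde\sigma$ when $x=\tilde\beta$. So there $\Omega$ is given by $\abs{z_1}^2<\tilde\beta(v)$, which is (3).
\end{proof}

Let $T_j := \Omega \cap v^{-1}(V_j)$. By Lemma~\ref{lem:tubes}(1), on $T_j$ we have
\begin{equation}\label{eqn:u bound}
0<\abs{u_j}^2<\exp\left(-\frac{1}{2}\norm{B_j(v-p_j)}^2\right) \leq 1.
\end{equation}
So we can define the \emph{rims}
$$
\Omega_j(R) := \{ z \in T_j : r(u_j(z))>R\}.
$$
Each of them contains all points of $\Omega$ sufficiently close to $\Sigma_j$. By~\eqref{eqn:u bound}, they shrink to $\Sigma_j$ as $R \to \infty$. So Proposition~\ref{prop:domain}(3) implies that, for large $R$, the map $(u_j,y_j)$ is a biholomorphism
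\begin{equation}\label{eqn:rim}
\Omega_j(R) \longrightarrow \{ (u,y) \in \Bb : r(u)>R\}.
\end{equation}

\subsection{An estimate on the rims}
In the next lemma it is important that the bound on $\int b\,d\theta$ depends only on $m$.

\begin{lemma}\label{lem:rim}
For every $j$ and $R$ there exist $C,R'>0$ such that: If $\zeta \in \Omega \setminus \Omega_j(R)$, then there is a positive function $b$ on the circle with $\norm{b}_{\Cc^2} \leq C$, $\int_0^{2\pi} b\, d\theta \leq 5\pi m$, and
$$
\psi_\zeta \geq -b(\arg u_j)\left(1-\abs{u_j}^2\right) \quad \text{on } \Omega_j(R').
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tubes}(1) we have $\beta/\abs{z_1}^2 \leq \abs{u_j}^{-2}$ on $T_j$, with equality on $A_{p_j}$. So Equations~\eqref{eqn:psi} and~\eqref{eqn:factor} imply that on $T_j$
$$
\psi_\zeta \geq -a_\zeta\cdot\left(1-\abs{u_j}^2\right), \quad \text{where} \quad a_\zeta := \frac{P_\zeta \cdot(\abs{z_1}^2-\alpha)}{\abs{u_j}^2},
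$$
again with equality on $A_{p_j}$.

The points $\zeta$ under consideration stay a positive distance from $\Sigma_j$, and $\abs{1-\ip{z,\zeta}} \geq \frac{1}{2}\norm{z-\zeta}^2$ for $z \in \overline{\Bb}$. So the functions $a_\zeta$ are uniformly bounded in $\Cc^2$ on a fixed neighborhood of $\Sigma_j$. Parametrize $\Sigma_j$ by $\theta=\arg u_j$ and let $b := 1+a_\zeta|_{\Sigma_j}$. If $R'$ is large, independently of $\zeta$, then $a_\zeta \leq b(\arg u_j)$ on $\Omega_j(R')$.

It remains to bound the integral. Use $u=u_j$ as a coordinate on $A_{p_j}$. The function $\psi_\zeta$ is negative on this annulus and vanishes on both boundary circles. Its Euclidean outward normal derivative is therefore non-negative, and on $\Sigma_j$ it equals $2a_\zeta$. Let $F_1,\dots,F_m$ be the components of $\varphi_\zeta|_{A_{p_j}}$. Each is a rational function of $u$ of degree at most two which maps $A_{p_j}$ into $\Db$. By Green's formula and the area formula,
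$$
2\int_{\Sigma_j} a_\zeta \, d\theta \leq 4\sum_{k=1}^m \int_{A_{p_j}} \abs{F_k'(u)}^2 d{\rm Leb}(u) \leq 8\pi m.
$$
Thus $\int b \, d\theta \leq 4\pi m+2\pi \leq 5\pi m$.
\end{proof}

\section{The manifold}\label{sec:manifold}

In this section we define $M$. Let $\eta_j := \eta(N,\delta_j/8)$ be given by Lemma~\ref{lem:solve}. For each $j$ we make four choices, in the following order.

\begin{enumerate}
\item[(a)] Choose $R_j^0 \geq \max\{j, R_*(N,\delta_j/8)\}$ so that~\eqref{eqn:rim} is a biholomorphism for $R=R_j^0$, and so that $\Lambda_j=-\delta_j$ and $\norm{z}>1-1/j$ on $\Omega_j(R_j^0)$. Every sufficiently large number has these properties.
\item[(b)] Choose $L_j>\max\{2,r(s)\}$ so that $f_{L_j,1} \leq \eta_j$. By Lemma~\ref{lem:cutoff} this is possible, and $\int f_{L_j,1}\,dA \leq 4\pi N$. Let $R_j^1 := R_j^0+L_j+2$.
\item[(c)] For $\zeta \in \Omega \setminus \Omega_j(R_j^1)$ let $b=b_{j,\zeta}$ be given by Lemma~\ref{lem:rim}. Choose $R_j^2>R_j^1+1$ so that for all such $\zeta$
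\begin{equation}\label{eqn:deep}
\psi_\zeta \geq -b(\arg u_j)\left(1-\abs{u_j}^2\right)>-\delta \quad \text{on } \Omega_j(R_j^2-1),
\end{equation}
and also $f_{R_j^2,b} \leq \eta_j$ and $\int f_{R_j^2,b}\,dA \leq 4\pi N$. This is possible by Lemmas~\ref{lem:cutoff} and~\ref{lem:rim}, since $4\pi N=8\pi mC_0$.
\item[(d)] Using Theorem~\ref{thm:expanders}, choose an expander $X_j=\Db/\Gamma_j$ with injectivity radius greater than $R_j^2+2$.
\end{enumerate}

Let $\pi_j : \Bb/\Gamma_j \to X_j$ be the projection, and define
$$
\Omega' := \Omega \setminus \bigcup_j \left\{ z \in T_j : r(u_j(z)) \geq R_j^2+2\right\}, \qquad E_j := \pi_j^{-1}\left(\{r>R_j^0\}\right).
$$
By (a), the rims $\Omega_j(R_j^0)$ form a locally finite family in $\Omega$, and their closures in $\Omega$ lie in the disjoint sets $T_j$. In particular $\Omega'$ is open. Both $\Omega'$ and $E_j$ contain a copy of the \emph{collar}
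$$
\{ (u,y) \in \Bb : R_j^0<r(u)<R_j^2+2\},
$$
the first by~\eqref{eqn:rim} and the second by Section~\ref{sec:bundles}.

\begin{definition}
Let $M$ be the space obtained from the disjoint union of $\Omega', E_1, E_2, \dots$ by identifying, for each $j$, the two copies of the $j$th collar.
\end{definition}

If a sequence in the $j$th collar converges both in $\Omega'$ and in $E_j$, then the limit of $r$ lies strictly between $R_j^0$ and $R_j^2+2$. So the two limits are the same point of the collar. Thus $M$ is Hausdorff, and hence a complex manifold. A path in $\Omega$ between two points of $\Omega'$ meets only finitely many rims, and can be rerouted through their collars, which are connected. So $\Omega'$ is connected. Each $E_j$ is connected, and therefore so is $M$.

On the $j$th collar we have $\pi_j=u_j$. We write $r$ for the function $r \circ \pi_j$ on $E_j$.

\section{The weak squeezing function of $M$}

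In this section we prove part (1) of Theorem~\ref{thm:main} and part (1) of Theorem~\ref{thm:curvature intro}.

\begin{theorem}\label{thm:wsq}
We have $\wsq_M \geq e^{-70\delta}$, and $M$ has a bounded smooth strictly plurisubharmonic function.
\end{theorem}

The proof cuts off plurisubharmonic functions coming from the ball. The following lemma repairs all of the resulting errors at once.

\begin{lemma}\label{lem:balance}
For each $j$ let $f_j : X_j \to [0,\eta_j]$ be measurable with $\int f_j\,dA \leq 4\pi N$. Then there exists a continuous plurisubharmonic function $H : M \to [-3\delta,3\delta]$ such that, for every $j$,
$$
H=g_j \circ \pi_j+c_j \quad \text{on } E_j,
$$
where $c_j \in \Rb$ and $g_j$ is a continuous function on $X_j \setminus \{o\}$ with $\Delta g_j \geq f_j$.
\end{lemma}

\begin{proof}
Let $g_j$ be given by Lemma~\ref{lem:solve} with $\tau=\delta_j/8$, and let $c_j := \mu_j(p_j)-\delta_j/2$. The function $H_0 := h+\sum_j\Lambda_j$ is continuous and plurisubharmonic on $\Omega$, and $\abs{H_0} \leq \delta$. By Lemma~\ref{lem:h},
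$$
H_0 = N\ell(u_j)+\Lambda_j+\mu_j \quad \text{on } T_j.
$$
By~\eqref{eqn:u bound}, $u_j$ maps $T_j \cap \Omega'$ into the punctured disk $\{0<r<R_j^2+2\} \subset X_j$. So $g_j \circ u_j$ is plurisubharmonic on $T_j \cap \Omega'$. Let $D_j := g_j \circ u_j+c_j-H_0$ on this set. Lemmas~\ref{lem:solve}(2) and~\ref{lem:tubes}(3) give
$$
\abs{D_j+\frac{\delta_j}{2}+\Lambda_j} \leq \frac{\delta_j}{4}.
$$
This has three consequences. First, $D_j \leq \delta_j$. Second, $D_j<0$ when $v$ is near $\partial V_j$, by Lemma~\ref{lem:tubes}(2). Third, $D_j>0$ on the $j$th collar, where $\Lambda_j=-\delta_j$.

Extend $D_j^+ := \max\{D_j,0\}$ by zero to $\Omega'$. Each partial sum $H_0+\sum_{j \leq n}D_j^+$ equals $\max\{H_0, g_j \circ u_j+c_j\}$ on $T_j \cap \Omega'$ for $j \leq n$, and equals $H_0$ near every other point. So it is continuous and plurisubharmonic. The partial sums converge uniformly, so their limit $H$ is continuous and plurisubharmonic on $\Omega'$, and $\abs{H} \leq 2\delta$ there.

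On the $j$th collar $H=g_j \circ \pi_j+c_j$, and we use this formula to extend $H$ to $E_j$. Since $\abs{g_j} \leq \delta_j/8$ on $\{r>R_j^0\}$, the extension satisfies $\abs{H} \leq 3\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wsq}]
We verify the hypothesis of Proposition~\ref{prop:criterion} with $\tau=5\delta$. Every $\zeta \in M$ falls under one of two cases.

\medskip

\noindent\emph{Case 1: $\zeta \in \Omega \setminus \bigcup_j\Omega_j(R_j^1)$.} By Proposition~\ref{prop:domain} there is a holomorphic embedding $F : \Omega \to \Bb$ with $F(\zeta)=0$ and $s\Bb \subset F(\Omega)$. Define
$$
\Phi(w) := F^{-1}(s^2w) \quad \text{and} \quad \psi := \max\{\psi_\zeta, \norm{F}^2-1\}.
$$
The Schwarz lemma for $w \mapsto \varphi_\zeta(F^{-1}(sw))$ gives $\psi_\zeta(\Phi(w)) \leq s^2\norm{w}^2-1<-\delta$. So, by~\eqref{eqn:deep}, the image of $\Phi$ misses every $\Omega_j(R_j^2-1)$. In particular $\Phi$ is an embedding into $\Omega' \subset M$. Further,
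\begin{equation}\label{eqn:chart}
s^4\norm{w}^2-1 \leq \psi(\Phi(w)) \leq \norm{w}^2-1.
\end{equation}

Let $Q_j := Q_{R_j^2,b_{j,\zeta}}$ and $f_j := f_{R_j^2,b_{j,\zeta}}$, viewed on $X_j$. Define $\tilde\psi : M \to [-1,0]$ by
$$
\tilde\psi := \begin{cases}
\psi & \text{on } M \setminus \bigcup_j \left(E_j \cap \{r \geq R_j^2\}\right), \\
\max\{\psi,-Q_j \circ \pi_j\} & \text{on } E_j \cap \{R_j^2-1<r<R_j^2+2\}, \\
0 & \text{on } E_j \cap \{r>R_j^2+1\}.
\end{cases}
$$
These sets form an open cover of $M$. The first two formulas agree on their overlap by~\eqref{eqn:deep}, and the last two agree because $\psi \leq 0$. So $\tilde\psi$ is continuous.

By (c), Lemma~\ref{lem:balance} applies to the functions $f_j$. Let $U := \tilde\psi+H$. On the sets of the first and third kind, $U$ is a sum of plurisubharmonic functions. On a set of the second kind,
$$
U = \max\left\{ \psi+H, \ (g_j-Q_j) \circ \pi_j+c_j\right\}
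$$
and $\Delta(g_j-Q_j) \geq f_j-\abs{\Delta Q_j}=0$. Hence $U$ is plurisubharmonic on $M$. Finally $U \leq 3\delta$, and~\eqref{eqn:chart} shows that $U \circ \Phi$ is within $5\delta$ of $\norm{w}^2-1$.

\medskip

\noindent\emph{Case 2: $\zeta \in E_j$ and $r(\zeta)>R_j^1$ for some $j$.} Put $L := L_j$. The disk of radius $L+2$ about $\pi_j(\zeta)$ is embedded in $X_j$, and by (b) its preimage lies in $E_j$. As in Section~\ref{sec:bundles}, identify this preimage with $\{(u,y) \in \Bb : r(u)<L+2\}$ so that $u(\zeta)=0$. For the rest of this case $r$, $\varphi_\zeta$, and $\psi_\zeta$ refer to these coordinates.

The Schwarz lemma gives $\abs{u(\varphi_\zeta(w))} \leq \norm{w}$. So $\psi_\zeta \geq \abs{u}^2-1$, and $\Phi(w) := \varphi_\zeta(sw)$ takes values in $\{r<L\}$. Therefore
$$
\tilde\psi := \begin{cases}
\psi_\zeta & \text{on } \{r<L\}, \\
\max\{\psi_\zeta,-Q_{L,1}(u)\} & \text{on } \{L-1<r<L+2\}, \\
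0 & \text{on } M \setminus \{r \leq L+1\}
\end{cases}
$$
is a well defined continuous function, and $\tilde\psi(\Phi(w))=s^2\norm{w}^2-1$. Apply Lemma~\ref{lem:balance} with $f_j := f_{L,1}$, centered at $\pi_j(\zeta)$, and with $f_i := 0$ for $i \neq j$. Exactly as in Case 1, $U := \tilde\psi+H$ is plurisubharmonic and at most $3\delta$. Moreover $U \circ \Phi$ is within $4\delta$ of $\norm{w}^2-1$.
\end{proof}

\section{Holomorphic functions on $M$}

In this section we finish the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:liouville}
Every holomorphic function $F : M \to \Cb$ is constant.
\end{theorem}

If $p \in \partial V$, then $A_p$ lies in $\Omega$ and misses every $T_j$. So $A_p \subset \Omega' \subset M$. We first consider these annuli.

\begin{lemma}\label{lem:annuli}
If $p \in \partial V$, then $F$ is constant on $A_p$.
\end{lemma}

\begin{proof}
For $t \in W$ use the coordinate $u=z_1/\sqrt{\beta(t)}$ on $A_t$. Then $A_t=\{a(t)<\abs{u}<1\}$, where $a := \sqrt{\alpha/\beta}$. On $A_{p_j}$ this coordinate is $u_j$, and $y_j=0$. So $A_{p_j} \cap \Omega'$ and the zero section of $E_j$ fit together to form a curve
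$$
Y_j \cong X_j \setminus \{\abs{u} \leq a(p_j)\}
$$
in $M$. Let $F_j := F|_{Y_j}$, and pass to a subsequence along which $p_j \to p$. Since $\Omega'$ is open, in the coordinate $u$ the functions $F_j$ converge to $F|_{A_p}$ locally uniformly on $\{a(p)<\abs{u}<1\}$.

Fix $a(p)<a'<a''<1$ and a smooth function $\xi$ on $\Db$ which equals $0$ when $\abs{u} \leq a'$ and $1$ when $\abs{u} \geq a''$. For large $j$, we can extend $\xi$ by $1$ to $X_j$, and $G_j := \xi F_j$ is a smooth function on the closed surface $X_j$. The form $\bar\partial G_j=F_j\bar\partial\xi$ is supported in $\{a' \leq \abs{u} \leq a''\}$, so its $L^2$ norm is bounded independently of $j$. By Stokes' theorem, $\norm{\partial G_j}_{L^2}=\|\bar\partial G_j\|_{L^2}$. So, if $e_j$ is the mean value of $G_j$, the spectral gap gives
$$
\sup_j \int_{X_j} \abs{G_j-e_j}^2 dA \leq \frac{16}{3}\sup_j \int_{X_j}\abs{dG_j}^2 dA<\infty.
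$$
Since $G_j=0$ on $\{\abs{u} \leq a'\}$, the numbers $e_j$ are bounded. We may assume that they converge to some $e_\infty$. Then Fatou's lemma implies that
$$
\int_{a''<\abs{u}<1} \frac{\abs{F|_{A_p}-e_\infty}^2}{(1-\abs{u}^2)^2}\, d{\rm Leb}(u)<\infty.
$$
Expand $F|_{A_p}-e_\infty=\sum_{k \in \mathbb{Z}}\lambda_ku^k$. By Parseval's identity, the integral equals
$$
2\pi\sum_{k \in \mathbb{Z}} \abs{\lambda_k}^2\int_{a''}^1 \frac{\rho^{2k+1}}{(1-\rho^2)^2}\,d\rho.
$$
Each integral in this sum is infinite, so every $\lambda_k$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
The holomorphic vector field $Z := z_1\partial_{z_1}-z_2\partial_{z_2}$ is tangent to the fibers of $v$. By Lemma~\ref{lem:annuli}, $ZF$ vanishes on the real hypersurface $\Bb \cap v^{-1}(\partial V) \subset \Omega'$. Since $\Omega'$ is connected, $ZF=0$ on $\Omega'$. In the coordinates $(u,y)$ of any collar we have $Z=u\partial_u$. So $\partial_uF=0$ there.

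Let $D \subset \Db$ be the preimage of $\{r>R_1^0\} \subset X_1$. It is the complement of a locally finite family of disjoint closed disks, and hence is connected. The function $F|_{E_1}$ lifts to a $\Gamma_1$-invariant holomorphic function on $\{(u,y) \in \Bb : u \in D\}$. Expand this lift as $\sum_\nu a_\nu(u)y^\nu$, where $\nu$ runs over multi-indices. Each $a_\nu$ is holomorphic on $D$ and has zero derivative on an annulus, so it is constant.

A non-trivial element of $\Gamma_1$ does not fix $0$, and so has the form~\eqref{eqn:action} with $c \neq 0$. Invariance under this element gives $a_\nu=a_\nu\cdot(cu+d)^{-\abs{\nu}}$ for all $u \in D$. Hence $a_\nu=0$ when $\nu \neq 0$. So $F$ is constant on $E_1$, and therefore on $M$.
\end{proof}

\section{A negatively curved K\"ahler metric}

In this section we prove part (2) of Theorem~\ref{thm:curvature intro}. Recall that the numbers $R_j^0$ are chosen after $\Omega$, and may be taken as large as we like.

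\begin{theorem}\label{thm:curvature}
Let $\epsilon \in (0,1)$. If $\delta$ is sufficiently small and each $R_j^0$ is sufficiently large, then $M$ has a complete K\"ahler metric with sectional curvatures in $I := [-4-\epsilon,-1+\epsilon]$.
\end{theorem}

For a bounded domain $D \subset \Cb^m$, let $\Kf_D$ be the Bergman kernel on the diagonal and let $\omega_D := c_m\, i\partial\bar\partial\log \Kf_D$. Here $c_m>0$ is chosen so that the sectional curvatures of $\omega_{\Bb}$ fill $[-4,-1]$. We need two standard facts.

\begin{theorem}[{H\"ormander~\cite[Theorem 3.5.1]{H1965}}]\label{thm:hormander}
Suppose $D \subset \Cb^m$ is a bounded strongly pseudoconvex domain with $\Cc^2$ boundary, and $\rho$ is a $\Cc^2$ defining function near $x \in \partial D$. Then
$$
\lim_{z \to x} \abs{\rho(z)}^{m+1}\Kf_D(z) = \frac{m!}{\pi^m}\abs{\det\begin{pmatrix} 0 & \rho_{\bar k} \\ \rho_j & \rho_{j\bar k}\end{pmatrix}(x)}.
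$$
\end{theorem}

\begin{observation}\label{obs:smooth}
Suppose $s_n \nearrow 1$ and $\Phi_n : s_n\Bb \to D_n$ are holomorphic embeddings into bounded domains in $\Cb^m$. If $(\Kf_{D_n} \circ \Phi_n)\abs{\det\Phi_n'}^2 \to \Kf_{\Bb}$ pointwise, then the convergence holds in $\Cc^\infty_{\rm loc}(\Bb)$.
\end{observation}

\begin{proof}
These functions are at most $\Kf_{s_n\Bb}$. By the Cauchy--Schwarz inequality, the corresponding off-diagonal kernels are locally uniformly bounded. They are holomorphic in $(w,\bar w')$, and such a function is determined by its values on $\{w=w'\}$. Now apply Montel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
If $s\Bb \subset D \subset \Bb$, then $\Kf_{\Bb} \leq \Kf_D \leq \Kf_{s\Bb}$ on $s\Bb$. Since $\sq_\Omega>s=\sqrt{1-\delta}$, Observation~\ref{obs:smooth} implies that the sectional curvatures of $\omega_\Omega$ lie in $I$ when $\delta$ is small. The metric $\omega_{\Bb}$ descends to each $E_j$. We will interpolate between the two metrics in the collars.

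Fix $j$ and use the coordinates~\eqref{eqn:rim}. Let $G_j$ be the logarithm of the ratio of the Bergman volume form of $\Omega$ to that of the $(u,y)$-ball. Under a holomorphic change of coordinates, the determinant in Theorem~\ref{thm:hormander} is multiplied by the squared modulus of the Jacobian. So applying that theorem to both domains, with $\rho=\abs{u}^2+\norm{y}^2-1$, shows that $G_j$ tends to $0$ at every point of $\Sigma_j$. Since $\Sigma_j$ is compact, $G_j \to 0$ uniformly as $r \to \infty$.

The map $u : \Bb \to \Db$ does not increase the Kobayashi distance. So $r \circ u \circ \varphi_a \to \infty$ locally uniformly as $r(u(a)) \to \infty$, and Observation~\ref{obs:smooth} gives $G_j \circ \varphi_a \to 0$ in $\Cc^\infty_{\rm loc}(\Bb)$. The covariant derivatives of $\chi_R$ in the hyperbolic metric are bounded independently of $R \geq 2$. By Cauchy's estimates, the derivatives of $\chi_R \circ u \circ \varphi_a$ at $0$ are then bounded independently of $R$ and $a$. Consequently, if $R_j^0$ is large, the form
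$$
\omega := \omega_{\Bb}+c_m\, i\partial\bar\partial\left( \chi_{R_j^0+1}(u)\,G_j\right)
$$
is a K\"ahler metric on the $j$th collar, is within a factor of two of both $\omega_{\Bb}$ and $\omega_\Omega$, and has sectional curvatures in $I$. It equals $\omega_\Omega$ when $r<R_j^0+1$ and $\omega_{\Bb}$ when $r>R_j^0+2$. So these metrics fit together to give a K\"ahler metric $\omega$ on $M$ with sectional curvatures in $I$.

It remains to prove completeness. The function $r$ on $E_j$ has gradient bounded independently of $j$. So there is some $\ell_0>0$ such that every curve in $M$ of length less than $\ell_0$ lies in one of the sets
$$
\Omega \setminus \bigcup_j \Omega_j(R_j^0+3) \quad \text{or} \quad E_j \cap \{r \geq R_j^0+1\}.
$$
These are closed subsets of $(\Omega,\omega_\Omega)$ and $(\Bb/\Gamma_j,\omega_{\Bb})$ respectively. Both of those manifolds are complete, the first because $\Omega$ is \textsf{HHR}~\cite{Y2009}. On each of the sets, $\omega$ is within a factor of two of the corresponding complete metric. Hence every Cauchy sequence in $(M,\omega)$ converges.
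\end{proof}

Taking $\delta$ small enough that also $e^{-70\delta} \geq 1-\epsilon$, Theorems~\ref{thm:wsq}, \ref{thm:liouville}, and~\ref{thm:curvature} together give Theorems~\ref{thm:main} and~\ref{thm:curvature intro}.

\end{document}
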